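\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bos}{\mathrm{Bos}}
\newcommand{\Ferm}{\mathrm{Ferm}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[The MacMahon theorem by inclusion-exclusion]
{The MacMahon master theorem for Manin matrices by inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{MSC (2020): Primary: 05E10; Secondary: 05A19, 15A15, 17B37, 20C08.}

\begin{abstract}
Multiparameter Manin matrices are examples of $A$-Manin matrices, where $A$ is
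an idempotent such that $1-2A$ obeys the braid relation. We prove the MacMahon
master theorem for all such matrices without recurrences for symmetrizers and
without the Koszul complex. Once a geometric series is expanded, the theorem
becomes the inclusion-exclusion formula for traces on the fixed spaces of the
adjacent transpositions. In the group algebra of the symmetric group these are
coordinate subspaces, and the formula is read off from the diagonal of a matrix.
The argument also applies to Hecke symmetries.
\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be the flip of $\C^n\ot\C^n$. An $n\times n$ matrix $M$ with
noncommuting entries is a \emph{Manin matrix} when
\begin{equation}\label{e:manin}
(1-P)M_1M_2(1+P)=0,\qquad M_1=M\ot1,\quad M_2=1\ot M.
\end{equation}
These matrices arose in Manin's work on quantum groups \cite{Ma} as
noncommutative endomorphisms of a polynomial algebra, and much of linear algebra
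remains valid for them \cite{CFR}. Twisting the flip by parameters $q_{ij}$ gives
the multiparameter Manin matrices. Taking $P=1-2A$ for an arbitrary idempotent
$A$ gives the $A$-Manin matrices of Silantyev \cite{Si}.

One of the identities that survive is MacMahon's master theorem \cite{Mac}, in
the form $\Bos\times\Ferm=1$. Garoufalidis, L\^e and Zeilberger \cite{GLZ}
established the one-parameter version. Other proofs are due to Foata and Han
\cite{FH}, to Konvalinka and Pak \cite{KP}, who also treated several parameters,
and recently to Han \cite{Han}. Jing, Liu and Zhang \cite[Theorem 5.1]{JLZ}
proved the identity for every $A$-Manin matrix for which $P$ satisfies the braid
relation. This is the theorem considered here.

We know of two earlier methods that reach this generality. The first, due to Hai
and Lorenz \cite{HL}, takes characters of comodules in a Koszul complex, whose
exactness has to be supplied separately \cite{Gu}. The second, due to Molev and
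Ragoucy \cite[Theorem 2.2]{MR} and followed in \cite{JLZ}, is the simpler one.
It introduces an auxiliary family of traces in which a symmetrizer overlaps an
antisymmetrizer, and expands them by two recurrences in the group algebra. One
then verifies that the combination of two such traces with weights $r(k-r+1)/k$
and $(r+1)(k-r)/k$ is the $r$th term in degree $k$ of $\Bos\times\Ferm$, so that
the sum telescopes.

In this paper we remove that computation. The only cancellation in our proof is
\[
\sum_{J\subseteq D}(-1)^{|J|}=0\qquad\text{for a nonempty finite set }D.
\]
No recurrences, auxiliary traces or weights occur, and neither does any homology
or representation theory. In their place we use a basis of the group algebra of
the symmetric group in which the fixed spaces of all adjacent transpositions are
coordinate subspaces. Its existence takes a few lines to prove.

The ingredients are not new. The basis goes back in spirit to Solomon's
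decomposition of the group algebra \cite{So2}, and up to a sign twist it is the
one used by Hivert and Thi\'ery \cite{HT}. For an operator commuting with the
symmetric group, Proposition \ref{p:ie} below is Solomon's formula for the sign
character \cite{So1}. Subspaces with a common adapted basis, that is,
distributive lattices of subspaces, underlie Backelin's criterion for the Koszul
property \cite{PP}. They are used in that role for Hecke symmetries in
\cite{Hai, Sk} and for ribbon Schur functors in \cite{VB}. Our contribution is to
apply the basis directly to the traces in the master theorem, which to our
knowledge has not been done before.

Section \ref{s:manin} sets up the notation. Section \ref{s:macmahon} contains the
whole proof and relies on none of the results just cited. Section \ref{s:hecke}
carries the proof over to Hecke symmetries.

\section{Manin matrices}\label{s:manin}

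Fix an idempotent $A\in\End(\C^n\ot\C^n)$ and put $P=1-2A$, so that $P^2=1$.
We assume that
\[
P^{(12)}P^{(23)}P^{(12)}=P^{(23)}P^{(12)}P^{(23)}.
\]
The symmetric group $\Sym_k$ then acts on $(\C^n)^{\ot k}$, the transposition
$s_i=(i,i+1)$ acting as $P^{(i,i+1)}$. We use the same symbol for an element of
$\C\Sym_k$ and for its action on a module.

For $J\subseteq\{1,\dots,k-1\}$, let $\Sym_J$ be the subgroup generated by the
$s_i$ with $i\in J$, and put
\[
S_J=\frac1{|\Sym_J|}\sum_{\sigma\in\Sym_J}\sigma,\qquad
S^{(k)}=S_{\{1,\dots,k-1\}},\qquad
A^{(k)}=\frac1{k!}\sum_{\sigma\in\Sym_k}\sgn(\sigma)\,\sigma .
\]
In any module, $S_J$ is a projection onto the vectors fixed by all $s_i$ with
$i\in J$.

Let $\mathfrak R$ be an associative unital $\C$-algebra. An $n\times n$ matrix
$M$ over $\mathfrak R$ is an \emph{$A$-Manin matrix} if $AM_1M_2(1-A)=0$, which
is the same as \eqref{e:manin}. Write $M_j$ for $M$ acting in the $j$th tensor
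factor. Since $s_i$ commutes with $M_j$ for $j\neq i,i+1$, we have
\begin{equation}\label{e:rel}
(1-s_i)M_1\cdots M_k(1+s_i)=0,\qquad 1\le i<k.
\end{equation}

Set $h_0=e_0=1$ and, taking the trace over all $k$ factors,
\[
h_k=\tr S^{(k)}M_1\cdots M_k,\qquad e_k=\tr A^{(k)}M_1\cdots M_k .
\]
The compositions $(a_1,\dots,a_m)$ of $k$ correspond bijectively to the subsets
$J\subseteq\{1,\dots,k-1\}$, where $J$ consists of all numbers other than the
partial sums $a_1+\dots+a_j$. Under this correspondence $|J|=k-m$ and
$S_J=S^{(a_1)}\ot\cdots\ot S^{(a_m)}$, so that
\begin{equation}\label{e:prod}
h_{a_1}\cdots h_{a_m}=\tr S_JM_1\cdots M_k .
\end{equation}

\section{MacMahon Theorem}\label{s:macmahon}

For a complex matrix $M$, the classical master theorem \cite{Mac} amounts to
saying that the generating series of the traces of $M$ on the symmetric powers
is the inverse of $\det(1-tM)$. For an $A$-Manin matrix the corresponding
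elements of $\mathfrak R[[t]]$ are
\[
\Bos=\sum_{k\ge0}h_kt^k,\qquad \Ferm=\sum_{k\ge0}(-1)^ke_kt^k .
\]
The central variable $t$ only records the degree, and is suppressed in
\cite{JLZ}. In this section we show that the two series are inverse to each
other.

Let $\Sym_k$ act on $H=\C\Sym_k$ by left multiplication, and let $W_i=(1+s_i)H$
be the fixed space of $s_i$. Write $w\in\Sym_k$ as the word $w_1\cdots w_k$ with
$w_j=w^{-1}(j)$, so that $s_i$ exchanges the letters in positions $i$ and $i+1$.
Define
\[
D(w)=\{i: w_i>w_{i+1}\},\qquad b_w=S_{D(w)}\,w .
\]
Thus $b_w$ is the average of the words obtained by rearranging the letters within
each maximal decreasing run of $w$. For instance, $b_{231}$ is the average of the
words $231$ and $213$.

\begin{lemma}[cf.\ \cite{So2, HT}]\label{l:basis}
The $b_w$ form a basis of $H$, and $W_i$ is spanned by those $b_w$ for which
$i\in D(w)$.
\end{lemma}

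\begin{proof}
The lexicographically largest word in $b_w$ is $w$, so the $b_w$ form a basis.
If $i\in D(w)$, then $b_w\in W_i$. There are $k!/2$ such words $w$, and
$\dim W_i=k!/2$.
\end{proof}

\begin{proposition}[Inclusion-exclusion]\label{p:ie}
Let $V$ be a finite-dimensional complex $\Sym_k$-module, and let $L\in\End(V)$
satisfy $(1-s_i)L(1+s_i)=0$ for $1\le i<k$. Then
\begin{equation}\label{e:ie}
\sum_{J\subseteq\{1,\dots,k-1\}}(-1)^{|J|}\tr S_JL=\tr A^{(k)}L .
\end{equation}
\end{proposition}

\begin{proof}
We first move from $V$ to $H$. Let $N\in\End(H)$ be the operator with entries
\[
N_{vw}=\frac1{k!}\tr(v^{-1}Lw),\qquad v,w\in\Sym_k .
\]
The $(v,w)$ entry of $(1-s_i)N(1+s_i)$ is
$\frac1{k!}\tr\big(v^{-1}(1-s_i)L(1+s_i)w\big)=0$, so $N$ preserves every $W_i$.
Also $\tr N\sigma=\sum_wN_{w,\sigma w}=\tr L\sigma$ for $\sigma\in\Sym_k$. Hence
it suffices to prove \eqref{e:ie} for $N$.

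Let $c_w$ be the diagonal entries of $N$ in the basis $(b_w)$. If $p$ is any
projection onto an $N$-invariant subspace $U$, then $\tr pN$ is the trace of $N$
on $U$. Now $S_J$ projects onto $\bigcap_{i\in J}W_i$, which by Lemma
\ref{l:basis} is spanned by the $b_w$ with $D(w)\supseteq J$. Likewise
$1-A^{(k)}$ projects onto the hyperplane $\ker A^{(k)}$. This contains every
$W_i$, so it equals $\sum_iW_i$, the span of the $k!-1$ vectors $b_w$ with
$w\ne\id$. Therefore
\[
\tr S_JN=\sum_{w:\,D(w)\supseteq J}c_w,\qquad \tr A^{(k)}N=c_{\id}.
\]
Since only $w=\id$ has $D(w)=\varnothing$, we obtain
\[
\sum_J(-1)^{|J|}\tr S_JN=\sum_wc_w\sum_{J\subseteq D(w)}(-1)^{|J|}=c_{\id}.
\qedhere
\]
\end{proof}

\begin{theorem}[MacMahon master theorem]\label{t:main}
Every $A$-Manin matrix satisfies
\[
\Bos\times\Ferm=\Ferm\times\Bos=1 .
\]
\end{theorem}

\begin{proof}
Let $k\geq1$ and write $M_1\cdots M_k=\sum_\alpha r_\alpha L_\alpha$, with complex
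matrices $L_\alpha$ and linearly independent $r_\alpha\in\mathfrak R$. By
\eqref{e:rel}, Proposition \ref{p:ie} applies to each $L_\alpha$, so \eqref{e:ie}
holds for $L=M_1\cdots M_k$. The series $\Bos$ has the two-sided inverse
$\sum_{m\ge0}(1-\Bos)^m$. By \eqref{e:prod} and \eqref{e:ie}, the coefficient of
$t^k$ in this inverse is
\[
\sum_{\substack{a_1+\dots+a_m=k\\ m,\,a_j\geq1}}(-1)^mh_{a_1}\cdots h_{a_m}
=\sum_J(-1)^{k-|J|}\tr S_JL=(-1)^ke_k .
\qedhere
\]
\end{proof}

\begin{remark}
If $q_{ij}q_{ji}=q_{ii}=1$, the operator
$P_{\hat q}=\sum_{i,j}q_{ji}E_{ij}\ot E_{ji}$ is an involution satisfying the
braid relation. The choice $P=P_{\hat q}$ gives the master theorem for
multiparameter Manin matrices. Replacing the trace on $V$ by the supertrace,
in particular in the definition of $N$, gives the super version of \cite{MR}.
\end{remark}

\section{Further generalization}\label{s:hecke}

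The master theorem for Hecke symmetries can be deduced from \cite{Gu, HL}. In
this section we observe that it also follows from Lemma \ref{l:basis}, because
the subspaces $W_i$ do not depend on the Hecke parameter.

Let $q\in\C^\times$ be either $1$ or not a root of unity. Suppose that
$R\in\End(\C^n\ot\C^n)$ satisfies the braid relation and $(R-q)(R+1)=0$, and take
$A=(q-R)/(1+q)$. The Hecke algebra $H_k(q)$, with its standard basis
$(T_\sigma)$, acts on $(\C^n)^{\ot k}$ by $T_i\mapsto R^{(i,i+1)}$. With $\ell$
the length function, we now put
\[
S_J=\frac{\sum_{\sigma\in\Sym_J}T_\sigma}
{\sum_{\sigma\in\Sym_J}q^{\ell(\sigma)}},\qquad
A^{(k)}=\frac{\sum_{\sigma\in\Sym_k}(-q)^{-\ell(\sigma)}T_\sigma}
{\sum_{\sigma\in\Sym_k}q^{-\ell(\sigma)}},
\]
and define $\Bos$ and $\Ferm$ as before. We use the standard facts \cite{Mat}
that $H_k(q)$ is semisimple for these $q$, that $T_iS_J=qS_J$ for $i\in J$, and
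that $A^{(k)}$ is a nonzero idempotent with $A^{(k)}T_i=-A^{(k)}$.

\begin{theorem}
With these definitions, every matrix $M$ over $\mathfrak R$ such that
$AM_1M_2(1-A)=0$ satisfies $\Bos\times\Ferm=\Ferm\times\Bos=1$.
\end{theorem}

\begin{proof}
Equation \eqref{e:prod} is unchanged, and \eqref{e:rel} becomes
$(q-T_i)M_1\cdots M_k(1+T_i)=0$. So it is enough to prove \eqref{e:ie} for an
operator $L$ on a finite-dimensional $H_k(q)$-module $V$ with
$(q-T_i)L(1+T_i)=0$ for all $i$.

Identify $H_k(q)$ with $H$ by $T_w\mapsto w$. The $q$-eigenspace $(1+T_i)H_k(q)$
of $T_i$ is spanned by the sums $T_w+T_{s_iw}$, so it is $W_i$. Thus $S_J$ again
projects onto $\bigcap_{i\in J}W_i$, and $1-A^{(k)}$ again projects onto a
hyperplane containing every $W_i$.

By semisimplicity, $V\oplus V'\cong H_k(q)^{\oplus m}$ for some module $V'$ and
some $m$. Extend $L$ by zero on $V'$, and let $N$ be the sum of its $m$ diagonal
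blocks. Then $(q-T_i)N(1+T_i)=0$, so $N$ preserves every $W_i$, and
$\tr Nx=\tr Lx$ for all $x\in H_k(q)$. The second paragraph of the proof of
Proposition \ref{p:ie} now applies word for word.
\end{proof}

\end{document}
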